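\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\T}{\mathcal T}
\newcommand{\En}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\mathfrak t}
\newcommand{\tc}{\tilde{\mathfrak t}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title{Drawing Random Triangulations via a Sliding Approach:\\ an Exact KPZ Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Tutte drawing of a uniform planar triangulation with~$n$ vertices and exponential conductances. For every~$n$, we compute in closed form the expected sum over the faces of the area times the squared side lengths, normalized by the squared energy. It is a rational multiple of~$\pi$ that decays like $n^{-1/2}$, as the KPZ relation predicts. Without the normalization, the exponent is the same. We also show that, once biased by this sum, the conformal modulus of the drawing is distributed exactly as hyperbolic area. The proof slides the map along its electric currents, where slit-slide-sew bijections slide it along geodesics.
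\end{abstract}

\tableofcontents

\section{Introduction}

Random planar maps are the standard discrete model of a random surface. Their metric properties are governed by exact formulas, many of which come from bijections. Their conformal properties, which are read on a harmonic drawing or on a circle packing, have been much harder to compute, because the position of one vertex depends on the whole map. The main prediction about them is the relation of Knizhnik, Polyakov and Zamolodchikov~\cite{KPZ,DS}. For a uniform map of size~$n$ whose cells are drawn with linear sizes~$r$, it reads
\[
\E\Big[\sum r^{2x}\Big]\approx n^{1-\Delta},\qquad\text{ where }\quad x=\frac{2\Delta^2+\Delta}{3}.
\]
The case $x=0$ counts the cells and the case $x=1$ adds up their areas. The next integer, $x=2$, gives $\Delta=3/2$: the fourth powers of the sizes should add up to $n^{-1/2}$, while a regular lattice gives~$n^{-1}$.

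Our aim is to show that this case of the relation is the asymptotic form of an identity that holds at every finite size. We exhibit a quantity of degree four in the sizes of the faces of a Tutte drawing, and we prove that its expectation is $2\pi/3$ times the expected number of certain bottlenecks of the map. The latter number is given by classical enumeration. To our knowledge, this is the first closed formula of this kind for the harmonic drawing of a uniform map.

From the combinatorial side, the result extends the method introduced by Bettinelli~\cite{Bet}, who grows uniform quadrangulations by cutting them along a geodesic and gluing the two banks back with a shift. This method has since explained a number of counting identities (see for instance~\cite{Bet2,Louf,BK}). We replace the geodesic with an electric current, so that the map is sheared a little along all the current lines at once. The operation becomes a flow, which still preserves the uniform measure. Where the bijection moves a distance by one unit, the flow moves the conformal modulus, and its speed is precisely the quantity we wish to compute. Since the flow starts from the maps with a bottleneck, it only remains to measure how much comes out of them.

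The Poisson bracket behind this flow is due to Kontsevich~\cite{Kon}, and sliding along a closed curve is known to be the Hamiltonian flow of its length~\cite{ABC}. Bertola and Korotkin~\cite{BeKo} related this bracket to the periods of Strebel differentials. The constancy of the flux is an instance of the argument of Duistermaat and Heckman~\cite{DH}. The drawing we use is the orbifold Tutte embedding of Aigerman and Lipman~\cite{AL}, and the modulus of harmonic drawings of random tori was studied numerically by Ambj{\o}rn, Barkley and Budd~\cite{ABB}.

Convergence to Liouville quantum gravity is known under discrete conformal embeddings for several models, including mated-CRT maps~\cite{GMS}, uniform triangulations under the Cardy embedding~\cite{HS}, tree-weighted maps~\cite{Hol,HY} and some Fortuin--Kasteleyn maps~\cite{OAI}. These theorems describe the macroscopic scale. We do not use them and we do not prove any such convergence. Our results concern individual faces, for one particular moment, and they rely on the conductances being exponential.

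\section{Setting and presentation of the results}

A \emph{triangulation} is a planar map whose faces all have degree~$3$. Loops and multiple edges are allowed. An edge is \emph{folded} if it has the same face on both sides. Any other edge is the diagonal of a quadrilateral, and we may \emph{flip} it, that is, replace it with the other diagonal.

\begin{defi}
For $n\ge4$, we let $\T_n$ be the set of triangulations of the oriented sphere with~$n$ vertices, labeled from~$1$ to~$n$. The vertices $1$, $2$, $3$, $4$ are the \emph{marks}. A \emph{neck} is a pair of edges whose duals form a cycle of length~$2$ with two marks on each side. We write~$N$ for the number of necks.
\end{defi}

We will use the following facts.
\begin{itemize}
\item An element of~$\T_n$ has $3n-6$ edges, $2n-4$ faces and no nontrivial automorphism.
\item The two faces along a neck form an annulus bounded by two loops. Indeed, if their third sides were on the same side of the dual cycle, the other side would contain a single vertex. Removing the annulus leaves two triangulations of a $1$-gon, and two such triangulations can be joined by such an annulus in exactly one way.
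\item For $k\ge2$, set
\[
u_k=\frac{2^{2k-3}\,(3k-6)!!}{(k-2)!\,(k-2)!!}.
\]
There are $u_k/(k(k-1))$ triangulations of a $1$-gon with~$k$ unlabeled vertices in total and, for $k\ge3$, as many rooted triangulations of the sphere with~$k$ vertices (see~\cite{Kri}). Hence $|\T_n|=(n-3)!\,u_n/6$.
\end{itemize}
There are three ways of pairing the marks. For a uniform element of~$\T_n$, we thus have
\begin{equation}\label{EN}
\E[N]=\frac3{|\T_n|}\sum_{k=2}^{n-2}\binom{n-4}{k-2}(k-2)!\,u_k\,(n-k-2)!\,u_{n-k}=\frac{18}{(n-3)\,u_n}\sum_{k=2}^{n-2}u_ku_{n-k}.
\end{equation}

\bigskip

From now on, $\tr$ is uniform in~$\T_n$ and its edges carry independent exponential \emph{conductances}~$c_e$ of mean~$1$. The double cover of the sphere branched at the marks is a torus. We write~$\tc$ for the lift of~$\tr$ to this torus and~$\sigma$ for the involution of the cover. Both lifts of an edge inherit its conductance.

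\begin{defi}
A \emph{drawing} of~$\tr$ consists of a lattice $\Lambda\subset\C$ of covolume~$2$ and of a map from~$\tc$ to $\C/\Lambda$ that is affine on each face, is homotopic to an orientation-preserving homeomorphism, and turns~$\sigma$ into $z\mapsto-z$. Each edge~$e$ of~$\tr$ then has a vector~$z_e$, defined up to sign. The \emph{Tutte drawing} is the drawing that minimizes the energy $\En=\sum_ec_e|z_e|^2$, over all lattices.
\end{defi}

In other words, we draw~$\tr$ with straight edges on a flat pillowcase of area~$1$, with the marks at its four corners, and we let both the vertices and the shape of the pillowcase come to equilibrium. We will see that the Tutte drawing is unique up to isometry and that no face is turned over. We denote by~$\tau$ the shape of~$\Lambda$. It is a point of the modular curve $\M=\mathbb H/\mathrm{PSL}_2(\Z)$, whose hyperbolic area measure~$\mu$ has total mass $\pi/3$.

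For a face~$f$ of~$\tr$, let~$A_f$ be its area and~$s_f$ the sum of the squares of its three side lengths. We set
\[
W=\frac1{\En^2}\sum_fA_f\,s_f.
\]
Our main identity is the following (Theorem~\ref{thmW}). For every $n\ge4$,
\begin{equation}\label{EW}
\E[W]=\frac{12\,\pi}{(n-3)\,u_n}\sum_{k=2}^{n-2}u_ku_{n-k}\ \underset{n\to\infty}{\sim}\ \frac{\pi^{3/2}}{6\sqrt6}\,n^{-1/2}.
\end{equation}
For $n=4$, $5$, $6$, this gives $\pi/8$, $3\pi/35$ and $11\pi/160$.

It comes from a finer identity (Theorem~\ref{thmDH}). Let~$L_u$ be the total conductance of the half-edges at the vertex~$u$, and $L=(L_1,\dots,L_n)$. For a neck~$\nu$, let~$L^\nu$ be the same vector computed after setting the two conductances of~$\nu$ to~$0$. Then, for all nonnegative measurable~$g$ and~$F$,
\begin{equation}\label{DH}
\E\big[W\,g(\tau)\,F(L)\big]=2\int_\M g\,d\mu\ \ \E\Big[\sum_{\nu\text{ neck}}F(L^\nu)\Big].
\end{equation}
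Under the law biased by~$W$, the modulus is therefore exactly uniform for the hyperbolic area, and it is independent of~$L$.

Finally, the energy does not affect the exponent (Theorem~\ref{thmKPZ}). There is a constant~$C$ such that, for large~$n$,
\begin{equation}\label{KPZ}
\frac{n^{-1/2}}{C\,(\log n)^{16}}\le\E\Big[\sum_fA_f\,s_f\Big]\le C\,n^{-1/2}(\log n)^2.
\end{equation}
Since $\sum_fA_f=1$, this says that the face containing a uniform point of the pillowcase has mean squared diameter $n^{-1/2+o(1)}$. Every triangle satisfies $4\sqrt3\,A_f\le s_f$, so we also obtain $\E[\sum_fA_f^2]\le C n^{-1/2}(\log n)^2$. In particular, the largest face has area at most $n^{-1/4+o(1)}$ with high probability.

\bigskip

Section~\ref{secpath} recalls how sliding is expressed through a Poisson bracket, and why it preserves our measure. In Section~\ref{seccur}, we slide along a current and recognize~$W$ as the speed of the modulus. Section~\ref{secneck} measures the flux that comes out of the necks, which yields~\eqref{DH} and~\eqref{EW}. Section~\ref{secen} is devoted to~\eqref{KPZ}.

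\section{Sliding along a path}\label{secpath}

For two edges~$e$ and~$e'$ of~$\tr$, let~$B_{ee'}$ be the number of times~$e'$ follows~$e$ counterclockwise around a face, minus the number of times~$e$ follows~$e'$. With a vector $m=(m_e)$, we associate the vector~$\xi$ defined by $\xi_e=\sum_{e'}B_{ee'}m_{e'}$.

Let us think of~$c_e$ as the length of the edge dual to~$e$, and take for~$m$ the indicator of a simple dual cycle. Then $\xi_e=\pm2$ if~$e$ is on the cycle and the branches at its two ends leave on opposite sides, and $\xi_e=0$ otherwise. Moving~$c$ in the direction~$\xi$ thus amounts to cutting along the cycle and sliding one bank along the other. This is the infinitesimal version of the operation of~\cite{Bet}. For an arbitrary~$m$, the following properties still hold.
\begin{enumerate}
\item[(a)] If~$e$ is folded, then $\xi_e=0$. Indeed, the sides of its face are $(e,e,e')$ for some loop~$e'$, and their contributions cancel.
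\item[(b)] If~$e$ is the diagonal of a quadrilateral with consecutive sides $e_1$, $e_2$, $e_3$, $e_4$, then $\xi_e=\pm(m_{e_1}-m_{e_2}+m_{e_3}-m_{e_4})$, and flipping~$e$ changes the sign.
\item[(c)] The function~$L_u$ is constant in the direction~$\xi$. Indeed, each side of an edge~$e'$ contributes $m_{e'}(\mathbf 1_{\{\text{origin}=u\}}-\mathbf 1_{\{\text{end}=u\}})$ to its derivative, and the two sides have opposite orientations. Summing over~$u$, we get $\sum_e\xi_e=0$.
\end{enumerate}

For two functions~$G$ and~$H$ of the conductances, Kontsevich's bracket is
\[
\{G,H\}=\sum_{e,e'}B_{ee'}\,\partial_eG\,\partial_{e'}H,\qquad\text{ where }\ \partial_e=\partial/\partial c_e.
\]
It is the derivative of~$G$ in the direction~$\xi$ associated with $m=\nabla H$. The \emph{wall} of an edge~$e$ is the set where $c_e=0$ and all the other conductances are positive.

\begin{lem}\label{lemipp}
Let~$\mathcal X$ be a set of elements of~$\T_n$ carrying an additional datum, which is transported by flips in such a way that flipping an edge twice does nothing. For $x\in\mathcal X$, let~$G_x$ and~$H_x$ be smooth functions of positive conductances. We assume that:
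\begin{itemize}
\item $G_x=0$ for all but finitely many~$x$;
\item $G_x$ and $\nabla G_x$ are bounded, and $\nabla H_x$ is bounded on the support of~$G_x$;
\item for every nonfolded edge~$e$, both functions extend smoothly to the wall of~$e$, and their restrictions to this wall are unchanged by flipping~$e$ (up to an additive constant in the case of~$H$).
\end{itemize}
Then $\displaystyle\sum_{x\in\mathcal X}\int\{G_x,H_x\}\,e^{-\sum_ec_e}\,dc=0$.
\end{lem}

\begin{proof}
Let~$\xi$ be associated with $\nabla H_x$. Its divergence vanishes because~$B$ is antisymmetric. By~(c), the vector field $G_x\,\xi\,e^{-\sum c_e}$ therefore has divergence $\{G_x,H_x\}\,e^{-\sum c_e}$. We apply the divergence theorem on the box where all the conductances lie in $[\delta,1/\delta]$ and let $\delta\to0$. The far faces of the box contribute nothing in the limit, and folded edges contribute nothing by~(a). By dominated convergence, any other edge~$e$ contributes the integral of $-G_x\,\xi_e\,e^{-\sum c_e}$ over its wall. On this wall, $\xi_e$ only involves derivatives along the wall. By~(b), the contributions of $(x,e)$ and of its flip are thus opposite.
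\end{proof}

\section{Sliding along a current}\label{seccur}

\subsection{Harmonic forms}

A \emph{form} is an antisymmetric real function on the oriented edges of~$\tc$. It is \emph{closed} if it sums to~$0$ around each face; it may then be seen as a circulation on the dual map. Closed forms modulo gradients of functions on the vertices make up a two-dimensional space of \emph{classes}. A class is \emph{integer} if its periods are integers, and \emph{primitive} if it is moreover not a nontrivial multiple of an integer class. If~$\alpha$ and~$\beta$ are closed forms with classes~$a$ and~$b$, their intersection number is
\[
\langle a,b\rangle=\frac12\sum_{\text{faces of }\tc}(\alpha_1\beta_2-\alpha_2\beta_1),
\]
where the indices refer to the sides of the face, oriented and read counterclockwise.

The \emph{harmonic form} of a class~$a$ is the representative~$\alpha$ that minimizes $\frac12\sum c_e\alpha_e^2$, the sum being over the edges of~$\tc$. We denote the minimum by~$Q(a)$. The involution~$\sigma$ acts by~$-1$ on classes so that, by uniqueness, harmonic forms are odd under~$\sigma$. A product of two harmonic forms is thus a function on the edges of~$\tr$. If~$\alpha$ and~$\beta$ are the harmonic forms of~$a$ and~$b$, the bilinear form associated with~$Q$ satisfies
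\begin{equation}\label{dQ}
Q(a,b)=\sum_{e\in\tr}c_e\alpha_e\beta_e\qquad\text{ and }\qquad\partial_eQ(a,b)=\alpha_e\beta_e.
\end{equation}
The second equality holds because harmonic forms are minimizers. We need two more standard facts.
\begin{itemize}
\item A unit battery placed on one edge creates a voltage of at most~$1$ across every edge. By linearity, if~$\omega$ is any representative of~$a$, then
\begin{equation}\label{batt}
\max|\alpha|\le\sum_{e\in\tc}|\omega_e|.
\end{equation}
\item Write $\alpha=\omega+dh$, where~$\omega$ is a fixed odd representative and~$h$ is an odd function, which in particular vanishes at the marks. The energy is a quadratic polynomial in~$h$. Its quadratic part is positive definite as soon as every component of the graph of edges of~$\tr$ with positive conductance contains a mark. Near such conductances, $\alpha$ and~$Q$ are analytic. This applies on the wall of a nonfolded edge, and also when exactly the two conductances of a neck vanish.
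\end{itemize}

\subsection{The Tutte drawing}

Given a primitive class~$a$, choose an integer class~$b$ with $\langle a,b\rangle=1$ and set
\[
q=Q(a),\qquad\theta=\frac{Q(a,b)}q,\qquad y=\frac{\sqrt{\det Q}}q,\qquad\beta'=\beta-\theta\alpha,
\]
the determinant being computed in the basis $(a,b)$. Another choice of~$b$, or a change of sign of~$a$, only changes~$\theta$ by an integer. The class $b-\theta a$ is $Q$-orthogonal to~$a$, and $Q(b-\theta a)=y^2q$.

The real and imaginary parts of the edge vectors of a drawing are closed forms whose classes satisfy $\langle x_1,x_2\rangle=2$. Its energy is at least $Q(x_1)+Q(x_2)\ge4\sqrt{\det Q}$. Equality holds if and only if the two forms are harmonic, orthogonal and of equal energy. Up to a rotation, the Tutte drawing is therefore given by
\begin{equation}\label{z}
z=\sqrt{2/y}\,\big(y\alpha+i\beta'\big),\qquad\text{ and }\qquad\En=4\sqrt{\det Q}=4yq.
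\end{equation}
The signed area of a face is $A_f=\alpha_1\beta_2-\alpha_2\beta_1$, and the lattice is $\sqrt{2/y}\,(\Z+\tau_a\Z)$ up to a rotation, where $\tau_a=\theta+iy$. As~$a$ ranges over the primitive classes up to sign, $\tau_a$ ranges over the representatives of~$\tau$ modulo integer translations.

\begin{lem}
We have $A_f\ge0$ for every face.
\end{lem}

\begin{proof}
We use Tutte's theorem on the torus~\cite{CdV,GGT}: for a simplicial triangulation with positive conductances, a harmonic map to a flat torus that is homotopic to a homeomorphism is an embedding. We apply it to the second barycentric subdivision of~$\tc$, with conductance~$4c_e$ on the four pieces of each edge~$e$ and conductance~$\delta$ on the new edges. As $\delta\to0$, the images of the original edges converge to those of our drawing. Hence~$A_f$ is a limit of sums of positive areas.
\end{proof}

\subsection{The speed of the modulus}

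We now slide with $H=\theta$. By~\eqref{dQ},
\begin{equation}\label{grad}
\partial_eq=\alpha_e^2,\qquad\partial_e\theta=\frac{\alpha_e\beta'_e}q,\qquad\partial_ey=\frac{\beta_e'^2-y^2\alpha_e^2}{2yq}.
\end{equation}

\begin{lem}\label{lembr}
We have
\[
\{y,\theta\}=2y^2\,W\qquad\text{ and }\qquad\{\theta,q\}=\frac1{2q}\sum_fA_f\sum_{e\in f}\alpha_e^2.
\]
\end{lem}

\begin{proof}
For two triples~$m$ and~$m'$ indexed by $\Z/3\Z$, set $[m,m']=\sum_i(m_im'_{i+1}-m_{i+1}m'_i)$. Then $\{G,H\}$ is the sum over the faces of~$\tr$ of $[\nabla G,\nabla H]$. On a lift of a face~$f$, the triples~$\alpha$ and~$\beta'$ both have sum~$0$. It follows that $\alpha_i\beta'_{i+1}-\alpha_{i+1}\beta'_i=A_f$ for each~$i$, and that $\sum_i\alpha_i\alpha_{i+1}=-\frac12\sum_i\alpha_i^2$. Hence
\[
[\alpha\beta',\alpha^2]=-A_f\sum_i\alpha_i\alpha_{i+1}=\frac{A_f}2\sum_i\alpha_i^2,\qquad\text{ and similarly }\qquad[\beta'^2,\alpha\beta']=\frac{A_f}2\sum_i\beta_i'^2.
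\]
Together with~\eqref{grad}, the first equality gives $\{\theta,q\}$. Using both equalities and then~\eqref{z}, we obtain
\[
\{y,\theta\}=\frac1{4yq^2}\sum_fA_f\sum_{e\in f}\big(\beta_e'^2+y^2\alpha_e^2\big)=\frac1{8q^2}\sum_fA_fs_f=2y^2W.\qedhere
\]
\end{proof}

\section{Opening a neck}\label{secneck}

The flow of~$\theta$ is singular where $q=0$, and we first locate these places. In this section, $n$ is fixed and the constants~$C$ do not depend on the conductances.

\subsection{Classes of small energy}

We say that a set of edges of~$\tr$ \emph{carries} a class if this class has a representative vanishing outside the lifts of these edges.

\begin{lem}\label{lemneck}
A set of at most two edges that carries a nonzero class is a neck. A neck~$\nu$ carries exactly the real multiples of one primitive class~$a_\nu$, which has an odd representative~$\omega^\nu$ equal to $\pm1/2$ on the four lifts of its edges and to~$0$ elsewhere.
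\end{lem}

\begin{proof}
The dual map is cubic, so each component of the dual of our set contains at most one cycle. If the set is not a neck, such a cycle bounds a disc containing at most one mark. Its lifts are then contractible, and the circulations they support have zero class. The dual cycle of a neck lifts to two disjoint and parallel essential simple curves. The unit circulation along one of them has a primitive class~$a_\nu$, and we take for~$\omega^\nu$ its odd part.
\end{proof}

In particular, $Q$ is positive definite on the wall of a nonfolded edge~$e$. On this wall, $Q$ only depends on the map with~$e$ removed. The same is thus true of~$q$, $\theta$ and~$y$.

\begin{lem}\label{lembd}
Let us fix~$\tr$.
\begin{enumerate}
\item[(i)] Every integer class~$x$ is carried by the edges of conductance at most $C\,Q(x)$.
\item[(ii)] For fixed~$a$ and~$b$, the quantities~$\alpha$, $\beta$ and~$\theta$ are bounded functions of the conductances.
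\item[(iii)] For $\delta>0$, only finitely many primitive classes~$a$ satisfy $y\ge\delta$ for some conductances.
\end{enumerate}
\end{lem}

\begin{proof}
Take a spanning tree of~$\tc$ of maximal total conductance. An edge~$e$ outside the tree closes a simple cycle~$\gamma_e$, all of whose edges have conductance at least~$c_e$. The representative~$\omega^x$ of a class~$x$ that vanishes on the tree is equal on~$e$ to the period $x(\gamma_e)$. Moreover, every representative of~$x$ has modulus at least $|x(\gamma_e)|/|\gamma_e|$ on some edge of~$\gamma_e$. Hence
\begin{equation}\label{tree}
C^{-1}\max_ec_e\,x(\gamma_e)^2\le Q(x)\le C\max_ec_e\,x(\gamma_e)^2.
\end{equation}
The periods of an integer class are integers, and~(i) follows.

The forms~$\alpha$ and~$\beta$ are bounded by~\eqref{batt}. As~$\beta$ is orthogonal to gradients, we have $Q(a,b)=\frac12\sum c_e\omega^a_e\beta_e$. Using $|\omega^a_e|\le(\omega^a_e)^2$ and~\eqref{tree}, we get $|Q(a,b)|\le Cq$. This proves~(ii).

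Let~$\rho_1$ be the largest~$c_e$ for which~$\gamma_e$ is nonzero in homology, and~$\gamma_1$ the corresponding cycle. Let~$\rho_2\le\rho_1$ be the largest~$c_e$ for which~$\gamma_e$ is independent of~$\gamma_1$, and~$\gamma_2$ the corresponding cycle. There are finitely many simple cycles, so~\eqref{tree} shows that $Q(x)$ is comparable to $\rho_1x(\gamma_1)^2+\rho_2x(\gamma_2)^2$, and that $\det Q$ is comparable to $\rho_1\rho_2$. The condition $y\ge\delta$ then implies $Q(a)\le C\sqrt{\rho_1\rho_2}/\delta$. If $a(\gamma_1)=0$, then~$\gamma_1$ determines~$a$ up to sign. Otherwise, we obtain $\rho_1\le C\rho_2/\delta^2$, so that both $a(\gamma_1)$ and $a(\gamma_2)$ are bounded. This proves~(iii).
\end{proof}

\subsection{The flux}

\begin{thm}\label{thmDH}
For every $n\ge4$ and all measurable $g:\M\to[0,\infty)$ and $F:\R^n\to[0,\infty)$, identity~\eqref{DH} holds.
\end{thm}

\begin{proof}
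We first take~$F$ smooth, bounded and with bounded gradient. Let $\psi\ge0$ be smooth and compactly supported on $\R/\Z\times(0,\infty)$, and set $\Psi(\theta,y)=\int_0^y\psi(\theta,s)\,ds$. Let~$\eta$ be smooth and nondecreasing, equal to~$0$ on $[0,1]$ and to~$1$ on $[2,\infty)$.

We apply Lemma~\ref{lemipp} to the set of pairs $(\tr,\pm a)$ with~$a$ primitive. A flip does not change the underlying torus, so it transports~$a$. We take
\[
H=\theta\qquad\text{ and }\qquad G=F(L)\,\Psi(\theta,y)\,\eta(q/\eps).
\]
The finiteness assumption is Lemma~\ref{lembd}\,(iii), the bounds follow from~\eqref{grad} and Lemma~\ref{lembd}\,(ii), and we checked the assumption on walls after Lemma~\ref{lemneck}. By~(c), we have $\{F(L),\theta\}=0$. Using Lemma~\ref{lembr}, we obtain
\begin{equation}\label{flux}
\E\Big[\sum_{\pm a}2y^2\,W\,F(L)\,\psi(\theta,y)\,\eta(q/\eps)\Big]=\E\Big[\sum_{\pm a}F(L)\,\Psi(\theta,y)\,\frac{\eta'(q/\eps)}\eps\,\{\theta,q\}\Big].
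\end{equation}
As $\eps\to0$, monotone convergence allows us to replace~$\eta$ with~$1$ on the left.

\paragraph{Only necks contribute.}
A term on the right vanishes unless $\eps\le q\le2\eps$, and it is then $O(\eps^{-2})$. By Lemma~\ref{lembd}\,(i), the class~$a$ is in this case carried by the edges of conductance at most~$C\eps$; we take $C\ge8$. The probability that there are three such edges is $O(\eps^3)$. By Lemma~\ref{lemneck}, up to an error $O(\eps)$, the right-hand side of~\eqref{flux} is thus the sum over the necks~$\nu$ of the term $a=a_\nu$, restricted to the event that both conductances of~$\nu$ are at most~$C\eps$.

\paragraph{The contribution of one neck.}
We fix~$\tr$ and $\nu=\{e_1,e_2\}$ and write
\[
c_{e_1}=\eps s(1-u),\qquad c_{e_2}=\eps su,\qquad dc_{e_1}\,dc_{e_2}=\eps^2s\,ds\,du.
\]
The new integrand is bounded on a bounded range of~$(s,u)$. By dominated convergence, we may let $\eps\to0$ with~$s$, $u$ and the other conductances fixed. Then~$\alpha$ converges to~$\omega^\nu$, and~$\beta$ converges to a form~$\beta^0$ that depends on neither~$s$ nor~$u$.

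We lift~$e_1$ and~$e_2$ to the same annulus and orient them so that $\omega^\nu=1/2$ on both. Since harmonic forms are orthogonal to gradients,
\[
q=\tfrac12\big(c_{e_1}\alpha_{e_1}+c_{e_2}\alpha_{e_2}\big)\sim\frac{\eps s}4\qquad\text{ and }\qquad\theta=\frac{c_{e_1}\beta_{e_1}+c_{e_2}\beta_{e_2}}{2q}\to2\big((1-u)\beta^0_{e_1}+u\beta^0_{e_2}\big).
\]
Up to sign, $\beta^0_{e_2}-\beta^0_{e_1}$ is the period of~$b$ along the lifted annulus, which is $\pm\langle a_\nu,b\rangle=\pm1$. As~$u$ ranges over $[0,1]$, the limit of~$\theta$ therefore goes twice around $\R/\Z$ at constant speed. The class~$b$ is not carried by~$\nu$, so $y^2q=Q(b-\theta a)$ has a positive limit and $y\to\infty$.

On a face outside the annulus, $\alpha\to0$ and hence $A_f\to0$. The total area of the two faces of the annulus thus tends to~$1$, and $\sum_{e\in f}\alpha_e^2\to1/2$ on each of them. By Lemma~\ref{lembr}, we get $q\,\{\theta,q\}\to1/4$, that is, $\{\theta,q\}\sim1/(\eps s)$. The integral over $(c_{e_1},c_{e_2})$ therefore converges to
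\[
F(L^\nu)\int_0^\infty\eta'(s/4)\,ds\int_0^1\Psi(\theta,\infty)\,d\theta=4\,F(L^\nu)\iint\psi\,d\theta\,dy.
\]

\paragraph{Conclusion.}
Setting $\varphi=y^2\psi$, we have shown that
\[
\E\Big[W\,F(L)\sum_{\pm a}\varphi(\tau_a)\Big]=2\iint\varphi\,\frac{d\theta\,dy}{y^2}\ \ \E\Big[\sum_\nu F(L^\nu)\Big].
\]
Both sides are positive measures in $(\varphi,F)$, so the equality extends to nonnegative measurable functions. It remains to take $\varphi=g$ on the standard fundamental domain and $\varphi=0$ elsewhere. The boundary of this domain is negligible for both sides.
\end{proof}

\begin{thm}\label{thmW}
For every $n\ge4$, we have $\E[W]=\frac{2\pi}3\,\E[N]$, and~\eqref{EW} holds.
\end{thm}

\begin{proof}
We take $g=1$ and $F=1$ in~\eqref{DH} and use~\eqref{EN}. Stirling's formula gives $u_k\sim\kappa\,(12\sqrt3)^kk^{-1/2}$ with $\kappa=\sqrt{6/\pi}/432$. Hence $\sum_ku_ku_{n-k}\sim\pi\kappa^2(12\sqrt3)^n$ and $\E[W]\sim12\pi^2\kappa\,n^{-1/2}$.
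\end{proof}

\section{Removing the energy}\label{secen}

Since $\sum_fA_fs_f=\En^2W$, we have to control~$\En$ under the law biased by~$W$. In this section, the constants do not depend on~$n$. Recall that $\E[N]$ is of order $n^{-1/2}$.

\subsection{The energy is not large}

\begin{lem}\label{lemup}
We have $\En\le6\max_uL_u$ and, for every vertex~$u$, $\E\big[e^{L_u/20}\big]\le7$.
\end{lem}

\begin{proof}
By the circle packing theorem~\cite[Chapter~13]{Thu}, the second barycentric subdivision of~$\tc$ is the tangency graph of a packing of a flat torus, which we scale to have area~$2$. An edge of~$\tc$ becomes a chain of five circles with radii $r_0,\dots,r_4$. The vector~$z'_e$ joining the centers of the extreme ones satisfies
\[
|z'_e|^2\le(r_0+2r_1+2r_2+2r_3+r_4)^2\le8\,(r_0^2+2r_1^2+2r_2^2+2r_3^2+r_4^2).
\]
The inequality that led to~\eqref{z} applies to~$z'$. Summing over the circles, we obtain
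\[
\En\le\frac12\sum_{e\in\tc}c_e|z'_e|^2\le8\max_uL_u\sum r^2\le\frac{16}\pi\max_uL_u.
\]

For the second claim, we use the main identity of~\cite{Kon} in genus~$0$. It states that, as a function of positive $\lambda_1,\dots,\lambda_n$, the sum $\sum_{\tr\in\T_n}\prod_{e=uv}(\lambda_u+\lambda_v)^{-1}$ is a constant multiple of
\[
\sum_{k_1+\dots+k_n=n-3}\ \prod_u\binom{2k_u}{k_u}\lambda_u^{-2k_u-1}.
\]
With $\lambda_u=\frac12+s_u$, the first sum is proportional to $\E[e^{-\sum s_uL_u}]$. We may thus sample~$(k_u)$ with probability proportional to $\prod_u\binom{2k_u}{k_u}$, and then let the $L_u/2$ be independent gamma variables with parameters $2k_u+1$. Writing $m=n-3-j$, we have
\[
\frac{\P(k_u=j+1)}{\P(k_u=j)}=\frac{j+1/2}{j+1}\cdot\frac m{m+(n-3)/2}\le\frac23.
\]
Hence $\E[e^{L_u/20}]\le\sum_j(2/3)^j(10/9)^{2j+1}\le7$.
\end{proof}

\subsection{The energy is not small}

Let~$\G_\rho$ be the subgraph of the dual of~$\tr$ that has all its vertices and only the edges of conductance at most~$\rho$. We let~$K$ be the largest number of vertices of a component of $\G_{1/100}$. In a cubic graph, at most~$9^k$ subtrees with~$k$ edges contain a given vertex, so
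\begin{equation}\label{K}
\P(K>k)\le2n\,(0.09)^k.
\end{equation}
We let~$\rho_*$ be the smallest~$\rho$ such that the lift of some component of~$\G_\rho$ contains two cycles that are independent in homology, and~$K_*$ the number of vertices of this component. We have $K_*\le2n$, and $K_*\le K$ if $\rho_*\le1/100$. Finally, $\mathcal B$ is the event that the representative of~$\tau$ in the standard fundamental domain has imaginary part at most~$2$.

\begin{lem}\label{lemdet}
We have $W\le384\,K_*^3\rho_*/\En^3$. On~$\mathcal B$, we have $\En\ge\min(\rho_*,1/100)/(24K)$.
\end{lem}

\begin{proof}
Take two independent simple cycles in the lift of the component that defines~$\rho_*$. They have at most $2K_*$ edges each. The unit circulations along them have classes~$x_1$ and~$x_2$ with $Q(x_i)\le K_*\rho_*$ and, by~\eqref{batt}, their harmonic forms are bounded by~$2K_*$. The Gram matrix of $(x_1,x_2)$ for~$Q$ has trace at most $2K_*\rho_*$ and determinant at least $\det Q=\En^2/16$. Its smallest eigenvalue is thus at least $\En^2/(32K_*\rho_*)$. By~\eqref{z},
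\[
|z_e|^2=\frac\En2\Big(\frac{\alpha_e^2}q+\frac{\beta_e'^2}{y^2q}\Big),
\]
and the parenthesis is the largest squared value on~$e$ of a harmonic form of unit energy. Hence $|z_e|^2\le128\,K_*^3\rho_*/\En$. The first claim follows, as $W\le\En^{-2}\max_fs_f$.

For the second claim, take $\rho<\min(\rho_*,1/100)$ and cut~$\tc$ along all the edges of conductance larger than~$\rho$. Each piece has at most~$2K$ faces, and hence at most~$6K$ boundary sides. If~$P$ denotes the perimeter of a piece in the drawing, the Cauchy--Schwarz inequality gives
\[
\sum_{\text{pieces}}P^2\le24K\En/\rho.
\]
Suppose that the right-hand side is less than~$1$. On~$\mathcal B$, the nonzero vectors of~$\Lambda$ have length at least~$1$, so every boundary component of every piece is contractible in $\C/\Lambda$. Filling these components with discs turns a piece into a closed surface mapped to $\C/\Lambda$. As $\rho<\rho_*$, the image of its first homology has rank at most~$1$, so the map has degree~$0$. The area of the piece is therefore the opposite of the signed area of the discs, which is at most $P^2/(4\pi)$ in absolute value. This is absurd, since the areas of the pieces add up to~$2$.
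\end{proof}

\begin{lem}\label{lemprob}
Let $D>0$ be fixed. For large~$n$ and $\rho\le(\log n)^{-5}$, we have
\[
\P\big(\rho_*\le\rho,\ K\le D\log n\big)\le C\rho^3\,\E[N].
\]
\end{lem}

\begin{proof}
We call \emph{separating} a connected subgraph of the dual of~$\tr$ that has the four marks in four distinct faces. The component that defines~$\rho_*$ is separating. Otherwise, an arc between two marks would avoid it, and would lift to an essential closed curve avoiding two independent cycles. By Lemma~\ref{lemneck}, this component has at least three edges.

We claim that the expected number of separating subgraphs with~$k$ vertices is at most $(Ck)^{4k}\,\E[N]$. Given such a subgraph, glue its~$k$ triangles along its edges only. We obtain a planar surface, whose boundary components and inner vertices correspond to the faces of the subgraph. It contains a simple closed curve that has two marks on each side in the sphere. Choose a vertex of the surface on each side of this curve, draw a loop parallel to the curve at each of them, and join the two loops by two edges. We complete these four arcs into a new triangulation of the surface, with the same boundary and the same vertices, and hence with~$k$ faces. Substituting it for the old one gives an element of~$\T_n$ with a distinguished neck.

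To invert this operation, we first choose the new subgraph, which is connected, has~$k$ vertices and contains the neck: there are at most~$C^k$ choices. We then specify what each of the~$3k$ sides of the old triangles is glued to, in at most $(6k)^{3k}$ ways, and the labels of the inner vertices, in at most $(Ck)^k$ ways. This proves the claim.

A union bound now shows that our probability is at most
\[
\E[N]\sum_{k\le D\log n}(Ck)^{4k}\rho^{\max(3,k-1)}.
\]
For large~$n$, we have $(Ck)^4\rho\le1/2$ throughout this sum, which is therefore $O(\rho^3)$.
\end{proof}

\subsection{The exponent}

\begin{thm}\label{thmKPZ}
The bounds~\eqref{KPZ} hold for large~$n$. In particular, $\E\big[\sum_fA_f\operatorname{diam}(f)^2\big]=n^{-1/2+o(1)}$.
\end{thm}

\begin{proof}
We use Lemma~\ref{lemup}, then~\eqref{DH} with $g=1$ and $F=\max_uL_u^2$, and the inequality $L^\nu_u\le L_u$. This gives
\[
\E[\En^2W]\le24\pi\,\E\big[N\max_uL_u^2\big].
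\]
As $N\le2n$ and the~$L_u$ have uniform exponential tails, the right-hand side is at most $C(\log n)^2\,\E[N]+O(1/n)$. The upper bound follows.

We turn to the lower bound. By~\eqref{DH}, we have $\E[W\mathbf 1_{\mathcal B}]=(2\pi/3-1)\,\E[N]$. We remove two events from~$\mathcal B$.
\begin{itemize}
\item On~$\mathcal B$, Lemma~\ref{lemdet} gives $W\le Cn^6(\rho_*+\rho_*^{-2})$. By Lemma~\ref{lemneck}, we have $\P(\rho_*\le\rho)\le(3n\rho)^3$, and also $\rho_*\le\max_ec_e$. The moment of order~$5/4$ of $W\mathbf 1_{\mathcal B}$ is thus at most polynomial in~$n$. By H\"older's inequality and~\eqref{K}, for a large enough constant~$D$, the event $\{K>D\log n\}$ contributes $O(1/n)$ to $\E[W\mathbf 1_{\mathcal B}]$.
\item Let $\lambda=(\log n)^{-7}$. On $\mathcal B\cap\{K\le D\log n,\ \rho_*\le\lambda\}$, Lemma~\ref{lemdet} gives $W\le C(\log n)^6\rho_*^{-2}$. Splitting the range of~$\rho_*$ dyadically and using Lemma~\ref{lemprob}, we see that this event contributes at most $C(\log n)^6\lambda\,\E[N]=o(\E[N])$.
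\end{itemize}
For large~$n$, the rest of~$\mathcal B$ contributes at least $\E[N]$. On it, Lemma~\ref{lemdet} gives $\En\ge(\log n)^{-8}/(24D)$, and the lower bound follows. The last assertion holds because $\operatorname{diam}(f)^2\le s_f\le3\operatorname{diam}(f)^2$.
\end{proof}

\begin{rem}
The bracket produces the product of an area and a squared length. For the pure moments, we only obtain the inequalities $\E[\sum_fA_f^2]\le n^{-1/2+o(1)}$ and $\E[\sum_f\operatorname{diam}(f)^4]\ge n^{-1/2-o(1)}$. The reverse inequalities would require a control on flat triangles, which our method does not provide.
\end{rem}

\end{document}
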